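\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\def\B{\mathbb B}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cP{\mathcal P}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\cW{\mathcal W}
\def\sA{{\mathsf A}}
\def\sa{{\mathsf a}}
\def\id{\mathrm{id}}
\def\mk{{\underline k}}
\def\qand{\quad\text{and}\quad}

\newtheorem{theo}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}

\begin{document}
\title{Parametric linearization of skew products\\ by inverting one linear operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Berger and Reinke that a non-resonant
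skew product of smooth contractions is linearizable, by a conjugacy which is a
smooth tame function of the skew product. The conjugacy is obtained on the whole
ball by inverting one linear operator, and one inequality on compositions gives
its regularity and its tame bounds together. The holomorphic version follows
from the same formula.
\end{abstract}

\tableofcontents

\section{Introduction}
To linearize a map $f$ at a fixed point $0$ is to find a change of coordinates
$h$ such that
\[
  h\circ f=D_0f\circ h\; .
\]
For a contraction without resonances, classical theorems of Koenigs \cite{Koe84}
and Poincar\'e provide an analytic $h$ when $f$ is analytic, and a theorem of
Sternberg \cite{Ste57} provides a smooth $h$ when $f$ is smooth.

Finite dimensional families of maps were later treated in \cite{Tak71,Sel85}, and
skew products in \cite{GK98,IR16,KS17}, among others; see the survey
\cite{Kal20}. Berger and Reinke \cite{BR22} joined these two lines of work. They
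linearized non-resonant skew products of contractions in every dimension, and
showed that the conjugacy is a smooth tame function on the Fr\'echet space of
skew products. We know of no other proof of this dependence.

Their argument begins by conjugating $f$, one degree at a time, to a map with
flat nonlinear part. This map is linearized on a small ball in class $C^r$, and
the conjugacy is then extended to the unit ball. Smooth dependence comes from a
contraction principle with Fr\'echet parameters, and tameness from a double
induction on the number of iterates and the order of derivation.

We reprove the theorem without any of these steps, using three observations.
\begin{itemize}
\item The equation is linear in $h$, so $f$ need not be normalized first. On
Taylor polynomials the equation is a triangular linear system.
\item Since $f$ is $C^\infty$, the order of flatness can be taken so large that
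the contraction of $f$ dominates $(D_0f)^{-1}$ on the entire ball. Nothing has to
be localized or extended.
\item All the intermediate derivatives in the chain rule can be absorbed in the
top one. This gives an inequality between the $C^j$-norm and the $C^1$-norm alone
(Lemma~\ref{lem:comp}). Summing it once yields convergence and the tame bound,
with no induction on $j$.
\end{itemize}

The ingredients have earlier sources. The separation of a polynomial part from a
flat part is Sternberg's. The linear point of view goes back to Koenigs and is
usual for Koopman eigenfunctions: see \cite{KR21} for a single system, and
\cite{KMS26} for a resolvent equation with a finite dimensional parameter.
Lemma~\ref{lem:comp} has the form of a Lasota--Yorke inequality \cite{LY73}. It
sharpens the tame estimate for compositions \cite[Lemma II.2.3.4]{Ham82} by
keeping the leading term apart, as is also done in \cite[\S5.2]{BR22}. The
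Neumann series on flat maps appears there too, as does the differentiation of an
inverse operator, which comes from \cite[Theorem I.5.3.1]{Ham82}. Our contribution
is the shorter route through these ideas. Apart from basic calculus in Fr\'echet
spaces, the only result we quote is the interpolation inequality
\eqref{eq:interp}.

\section{Main results}
\subsection{Statement of the main theorem}
Fix a homeomorphism $\sigma$ of a compact metric space $\sA$, and write $\B$ for
the closed Euclidean unit ball of $\R^n$. The space
$\cE=C^0(\sA,C^\infty(\B,\R^n))$ of continuous families $u=(u_\sa)_{\sa\in\sA}$
is a Fr\'echet space for the norms
\[
  \|u\|_j=\max_{\sa\in\sA}\ \max_{0\le i\le j}\ \max_{x\in\B}\|D^i_xu_\sa\|\; ,
  \quad j\ge0\; .
\]
A family $f\in\cE$ of self-maps of $\B$ is identified with the skew product
$(\sa,x)\mapsto(\sigma(\sa),f_\sa(x))$. The hypotheses of \cite{BR22} are the
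following.
\begin{enumerate}[$(H_1)$]
\item Every $f_\sa$ fixes $0$, is a diffeomorphism from $\B$ onto its image, and
is contracting: $\|D_xf_\sa\|<1$ for all $x\in\B$.
\item Every $D_0f_\sa$ is a diagonal matrix, with entries
$\lambda_{\sa,1},\dots,\lambda_{\sa,n}$.
\item For each $i$ and each multiindex $\mk$ with $|\mk|\ne1$, the function
$\sa\mapsto|\lambda_{\sa,i}|-|\lambda_\sa^\mk|$ is everywhere positive or
everywhere negative. Here $\lambda_\sa^\mk=\prod_l\lambda_{\sa,l}^{k_l}$.
\end{enumerate}
Let $\cF\subset\cE$ be the closed subspace of families which fix $0$ and satisfy
$(H_2)$, and let $\cU\subset\cF$ be the set of those satisfying $(H_1-H_2-H_3)$.
By compactness, $\|f\|_1<1$ for $f\in\cU$. The set $\cU$ is open in $\cF$. Indeed
$(H_1)$ is an open condition, and since
$|\lambda_\sa^\mk|\le\|f\|_1^{|\mk|}$, condition $(H_3)$ locally reduces to
finitely many strict inequalities.

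\begin{theo}[{\cite[Theorem 1]{BR22}}]\label{thm:main}
For every $f\in\cU$, exactly one family $h\in\cE$ satisfies, for all $\sa\in\sA$:
\begin{equation}\label{eq:conj}
  h_\sa(0)=0\;,\quad D_0h_\sa=\id\qand
  h_{\sigma(\sa)}\circ f_\sa=D_0f_\sa\circ h_\sa\; .
\end{equation}
Each $h_\sa$ is a $C^\infty$-diffeomorphism from $\B$ onto its image, and the map
$f\in\cU\mapsto h\in\cF$ is smooth tame.
\end{theo}
The first assertions are proved in Section~\ref{sec:noparam}. Smooth tame maps
are defined in Section~\ref{sec:param}, where the proof is completed.

For the holomorphic version, let $\tilde\B\subset\C^n$ be the open unit ball. Let
$\cH$ be the Banach space of continuous families of bounded holomorphic maps
$\tilde\B\to\C^n$, with the supremum norm, and let $\cB\subset\cH$ consist of the
families which fix $0$ and satisfy $(H_2)$. The families $f\in\cB$ with
$\|f\|<1$, with all $\lambda_{\sa,i}\ne0$, and satisfying $(H_3)$ form an open set
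$\tilde\cU$. It contains those which satisfy $(H_1-H_2-H_3)$.

\begin{theo}[{\cite[Theorem 3]{BR22}}]\label{thm:holo}
For every $f\in\tilde\cU$, exactly one family $h\in\cH$ satisfies
\eqref{eq:conj}, and it is a holomorphic function of $f$. If every $f_\sa$ is a
biholomorphism onto its image, then so is every $h_\sa$.
\end{theo}
We do not revisit the finite regularity corollary of \cite{BR22}, nor its
applications to expanding Cantor sets.

\subsection{The linear equation}
Let $\cE_k\subset\cE$ be the closed subspace of families whose derivatives of
order $<k$ vanish at $0$. For $f\in\cU$ and $u\in\cE$ we define the families
\[
  (u\circ f)_\sa=u_{\sigma(\sa)}\circ f_\sa\;,\quad
  (\Lambda_fu)_\sa=D_0f_\sa\circ u_\sa\qand
  L_fu=\Lambda_fu-u\circ f\; .
\]
The operator $L_f$ is linear and preserves every $\cE_k$. With $\iota_\sa(x)=x$,
the conditions \eqref{eq:conj} say that $h-\iota\in\cE_2$ and $L_fh=0$. As
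$L_f\iota=\Lambda_f\iota-f$ belongs to $\cE_2$, we have to invert $L_f$ on
$\cE_2$.

\begin{proposition}\label{prop:linear}
For every $f\in\cU$, the operator $L_f\colon\cE_2\to\cE_2$ has an inverse $R_f$.
Every point of $\cU$ has a neighborhood $\cW$ for which there are $r\ge2$ and
constants $(C_j)_{j\ge r}$ such that
\begin{equation}\label{eq:tame}
  \|R_fv\|_j\le C_j\big(\|v\|_j+(1+\|f\|_j)\|v\|_r\big)\;,
  \quad\forall f\in\cW,\ v\in\cE_2,\ j\ge r\; .
\end{equation}
\end{proposition}
Thus \eqref{eq:conj} has a unique solution, namely
\begin{equation}\label{eq:h}
  h=\iota+R_f(f-\Lambda_f\iota)\; .
\end{equation}

\section{Proof of the main theorem without parameter dependence}
\label{sec:noparam}
Fix $\mathring f\in\cU$. Choose $\theta<1$ and $K$ such that the bounds
\[
  \|f\|_1\le\theta\qand\|(D_0f_\sa)^{-1}\|\le K\;,\quad\forall\sa\in\sA\;,
\]
hold on a neighborhood $\cW\subset\cU$ of $\mathring f$. Then choose $r\ge2$ with
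\begin{equation}\label{eq:r}
  K\theta^r\le\tfrac14\;,
\end{equation}
and shrink $\cW$ so that $\|f\|_r$ is bounded on it. The constants $C$ and $C_j$
below may change from line to line, but they depend neither on $f\in\cW$ nor on
the families being estimated.

Let $\cP\subset\cE_2$ be the space of families of polynomial maps of degree $<r$.
It is a Banach space for $\|\cdot\|_r$, and $\cE_2=\cP\oplus\cE_r$. Let
$\pi\colon\cE_2\to\cP$ be the projection, given by the Taylor polynomial at $0$.
It satisfies $\|\pi v\|_r\le C\|v\|_r$. We will use three lemmas.

\begin{lemma}\label{lem:comp}
For $j\ge2$ and $\eta>0$ there is $C=C(n,j,\eta)$ such that for all $u,f\in\cE$
with $\|f\|_1\le1$:
\[
  \|u\circ f\|_j\le\big(\|f\|_1^j+\eta\big)\|u\|_j+C(1+\|f\|_j)\|u\|_1\; .
\]
\end{lemma}

\begin{lemma}\label{lem:formal}
For $f\in\cU$, the operator $Q_f=\pi L_f\colon\cP\to\cP$ is invertible, and the
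norm of $Q_f^{-1}$ is locally bounded in $f$.
\end{lemma}

\begin{lemma}\label{lem:flat}
For $f\in\cW$, the operator $L_f\colon\cE_r\to\cE_r$ is bijective, and its inverse
satisfies \eqref{eq:tame} for $v\in\cE_r$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Shrink $\cW$ so that $Q_f^{-1}$ is bounded on it. For $v\in\cE_2$, $p\in\cP$ and
$w\in\cE_r$, the equation $L_f(p+w)=v$ is equivalent to
\[
  Q_fp=\pi v\qand L_fw=v-L_fp\; .
\]
By Lemma~\ref{lem:formal} the first equation determines $p$, and
$\|p\|_j=\|p\|_r\le C\|v\|_r$ for $j\ge r$. Then $v'=v-L_fp$ lies in $\cE_r$, so by
Lemma~\ref{lem:flat} the second equation determines $w$. Lemma~\ref{lem:comp},
applied to $p\circ f$, gives
\[
  \|v'\|_j\le\|v\|_j+C_j(1+\|f\|_j)\|v\|_r\;,\quad\text{and in particular}\quad
  \|v'\|_r\le C\|v\|_r\; .
\]
Inserting these in the bound of Lemma~\ref{lem:flat} for $w$ gives
\eqref{eq:tame}.
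\end{proof}

Put $T_fu=\Lambda_f^{-1}(u\circ f)$, so that $L_f=\Lambda_f(1-T_f)$. With
$f^N_\sa=f_{\sigma^{N-1}(\sa)}\circ\dots\circ f_\sa$, its iterates are
\begin{equation}\label{eq:iter}
  (T_f^Nu)_\sa=(D_0f^N_\sa)^{-1}\circ u_{\sigma^N(\sa)}\circ f^N_\sa\; .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} without parameter dependence]
Existence and uniqueness are given by \eqref{eq:h}. On the ball of radius
$\delta=1/(2\|h\|_2)$ we have $\|D_xh_\sa-\id\|\le\frac12$ for all $\sa$, so every
$h_\sa$ is an injective immersion there. Take $N$ with $\|f\|_1^N\le\delta$. Since
$h=T_f^Nh$, formula \eqref{eq:iter} expresses $h_\sa$ as a composition of
injective immersions. As $\B$ is compact, $h_\sa$ is a diffeomorphism onto its
image.
\end{proof}

\subsection{The composition inequality}
We recall the interpolation inequality \cite[Theorem II.2.2.1]{Ham82}: for
$0\le i\le k\le j$ with $i<j$, there is $C$ such that every smooth map $u$ on $\B$
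satisfies
\begin{equation}\label{eq:interp}
  \|u\|_k\le C\,\|u\|_j^{t}\,\|u\|_i^{1-t}\;,\quad\text{where }t=\frac{k-i}{j-i}\; .
\end{equation}
Taking the maximum over $\sA$ extends it to families.

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
Clearly $\|u\circ f\|_0\le\|u\|_1$. For $1\le i\le j$, the chain rule writes
$D^i(u\circ f)$ as a sum of a bounded number of terms
\[
  (D^ku\circ f)(D^{i_1}f,\dots,D^{i_k}f)\;,\quad i_l\ge1\;,\quad
  i_1+\dots+i_k=i\; .
\]
Exactly one term has $k=j$. It is $(D^ju\circ f)(Df,\dots,Df)$, of norm at most
$\|f\|_1^j\|u\|_j$. For any other term, $t=\frac{k-1}{j-1}$ lies in $[0,1)$, and
\eqref{eq:interp} gives
\[
  \|u\|_k\le C\|u\|_j^t\|u\|_1^{1-t}\qand
  \|f\|_{i_l}\le C(1+\|f\|_j)^{\frac{i_l-1}{j-1}}\; .
\]
The last exponents add up to $\frac{i-k}{j-1}\le1-t$. So this term has norm at
most $CX^tY^{1-t}$, where $X=\|u\|_j$ and $Y=(1+\|f\|_j)\|u\|_1$. As $t<1$, we have
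$X^tY^{1-t}\le\varepsilon X+\varepsilon^{-t/(1-t)}Y$ for every $\varepsilon>0$. We
conclude by summing the terms, with $\varepsilon$ small enough.
\end{proof}

\subsection{Formal solutions}
\begin{proof}[Proof of Lemma~\ref{lem:formal}]
The space $\cP$ is a finite direct sum of copies of $C^0(\sA,\R)$, one for each
monomial $x^\mk e_i$ with $2\le|\mk|<r$. For $c\in C^0(\sA,\R)$ we have
\[
  L_f(c\,x^\mk e_i)_\sa
  =\big(\lambda_{\sa,i}\,c(\sa)-\lambda_\sa^\mk\,c(\sigma(\sa))\big)\,x^\mk e_i
   +O(|x|^{|\mk|+1})\; .
\]
So $Q_f$ is triangular when the monomials are ordered by degree. Its diagonal
entry at $x^\mk e_i$ is $1-B$ followed by multiplication by $\lambda_{\sa,i}$,
where $B$ is the invertible operator
\[
  Bc(\sa)=\lambda_{\sa,i}^{-1}\lambda_\sa^\mk\;c(\sigma(\sa))\; .
\]
By $(H_3)$ and compactness, $\|B\|<1$ or $\|B^{-1}\|<1$. In both cases
$1-B=-B(1-B^{-1})$ is invertible. Hence $Q_f$ is invertible.

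Every entry of $Q_f$ has the form $c\mapsto\alpha\,c+\beta\,(c\circ\sigma)$, where
$\alpha(\sa)$ and $\beta(\sa)$ are polynomials in the Taylor coefficients of
$f_\sa$ at $0$. Thus $Q_f$, and with it $Q_f^{-1}$, is continuous in $f$ for the
operator norm.
\end{proof}

\subsection{Flat solutions}
\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Let $v\in\cE_r$ and $w=\Lambda_f^{-1}v$, so that $\|w\|_j\le K\|v\|_j$. Taylor's
formula gives $\|D_yw_\sa\|\le|y|^{r-1}\|w\|_r$, and $f^N_\sa$ fixes $0$ and is
$\theta^N$-Lipschitz. As $T_f^Nw$ vanishes at $0$, we get from \eqref{eq:iter} and
\eqref{eq:r}:
\[
  \|T_f^Nw\|_1\le K^N\,\theta^{N(r-1)}\,\theta^N\,\|w\|_r\le4^{-N}\|w\|_r\; .
\]
For $j\ge r$, Lemma~\ref{lem:comp} with $\eta=1/(4K)$, and \eqref{eq:r} again,
give
\[
  \|T_f^{N+1}w\|_j\le\tfrac12\|T_f^Nw\|_j+C_j(1+\|f\|_j)\|T_f^Nw\|_1\; .
\]
Summing over $N$, the finite sum $s=\sum_{N=0}^M\|T_f^Nw\|_j$ satisfies
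\[
  s\le\|w\|_j+\tfrac12s+\tfrac43C_j(1+\|f\|_j)\|w\|_r\; .
\]
This bounds $s$, for all $M$, by an expression of the form \eqref{eq:tame}. Hence
the series $\sum_{N\ge0}T_f^Nw$ converges in every norm, for every $w\in\cE_r$,
and its sum obeys \eqref{eq:tame}. Since $T_f$ is continuous, this series is a
two-sided inverse of $1-T_f$ on $\cE_r$.
\end{proof}

\section{Proof of the parameter dependence}\label{sec:param}
\subsection{Background on tame smooth maps}
We use the notions of \cite{Ham82}, in the form given in \cite[\S4.1]{BR22}. Let
$F$ and $G$ be closed subspaces of finite products of copies of
$C^0(\sA,C^\infty(\B,\R))$, with their norms $\|\cdot\|_j$, and let $W\subset F$ be
open.

\begin{definition}
A continuous map $\psi\colon W\to G$ is {\bf tame} if near each point of $W$ it
satisfies $\|\psi(w)\|_j\le C_j(1+\|w\|_{j+d})$ for all $j\ge b$, with the
neighborhood, $b$ and $d$ independent of $j$. It is $C^1$ if the directional
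derivative $D\psi(w,\dot w)$ exists and is continuous on $W\times F$. Let $\cT^0$
be the class of tame maps, and $\cT^{m+1}$ the class of tame $C^1$-maps whose
derivative is in $\cT^m$. A map is {\bf smooth tame} if it is in every $\cT^m$.
\end{definition}

Tame affine maps are smooth tame. Each class $\cT^m$ is stable under forming
pairs and compositions. For $m=0$ this is immediate from the definition, and the
general case follows by induction from the chain rule
$D(\psi\circ\phi)(w,\dot w)=D\psi(\phi(w),D\phi(w,\dot w))$, see
\cite[Theorem I.3.3.4]{Ham82}.

\subsection{Smooth dependence for the main theorem}
\begin{lemma}\label{lem:smooth}
The following three maps are smooth tame:
\begin{itemize}
\item $P(u,v)=uv$, for scalar families $u$ and $v$;
\item $S(f,u)=u\circ f$, for $u\in\cE$ and $f\in\cF$ with $\|f\|_1<1$;
\item $R(f,v)=R_fv$, for $f\in\cU$ and $v\in\cE_2$.
\end{itemize}
\end{lemma}

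\begin{proof}
We show that the three maps are tame, and that their derivatives are expressed
through the same three maps.

Leibniz's rule and \eqref{eq:interp} give
$\|uv\|_j\le C_j(\|u\|_j\|v\|_0+\|u\|_0\|v\|_j)$, so $P$ is continuous and tame.
The map $S$ is continuous by the chain rule and the bound
\[
  \|D^ku'\circ f'-D^ku\circ f\|_0\le\|u'-u\|_k+\|u\|_{k+1}\|f'-f\|_0\;,
\]
and it is tame by Lemma~\ref{lem:comp}. For $R$, put $u=R_fv$ and note that
\begin{equation}\label{eq:resolvent}
  R_{f'}v'-R_fv=R_{f'}\big(v'-L_{f'}u\big)\; .
\end{equation}
When $(f',v')\to(f,v)$, the family $v'-L_{f'}u$ tends to $v-L_fu=0$. By
\eqref{eq:tame}, the right hand side of \eqref{eq:resolvent} then tends to $0$. So
$R$ is continuous, and it is tame by \eqref{eq:tame}.

The directional derivatives are
\begin{align*}
  DP&=\dot u\,v+u\,\dot v\;,\\
  DS&=\dot u\circ f+(Du\circ f)\,\dot f\;,\\
  DR&=R_f\big(\dot v-\Lambda_{\dot f}\,u+(Du\circ f)\,\dot f\big)\;,
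      \quad\text{with }u=R_fv\; .
\end{align*}
The first formula is clear. The second follows from the continuity of $P$ and $S$
and the identity
\[
  \frac{u\circ(f+t\dot f)-u\circ f}{t}
  =\int_0^1\big(Du\circ(f+st\dot f)\big)\,\dot f\;ds\; .
\]
For the third, take $(f',v')=(f+t\dot f,v+t\dot v)$ in \eqref{eq:resolvent}. By the
second formula, $(v'-L_{f'}u)/t$ tends to
$\dot v-\Lambda_{\dot f}\,u+(Du\circ f)\dot f$ in the closed subspace $\cE_2$, and
$R$ is continuous.

Written in coordinates, these three expressions are compositions of $P$, $S$, $R$
and tame linear maps: sums, coordinate projections and inclusions, partial
derivatives, and $\dot f\mapsto(D_0\dot f_\sa)_\sa$. So if $P$, $S$ and $R$ are in
$\cT^m$, then so are their derivatives, and $P$, $S$ and $R$ are in $\cT^{m+1}$.
The lemma follows by induction on $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the dependence on $f$ remains. The map $f\mapsto f-\Lambda_f\iota$ from $\cF$
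to $\cE_2$ is linear and tame. By \eqref{eq:h} and Lemma~\ref{lem:smooth}, the map
$f\mapsto h$ is smooth tame.
\end{proof}

\subsection{Holomorphic version of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:holo}]
Define $\cH_k\subset\cH$ as we defined $\cE_k$. Let $f\in\tilde\cU$, put
$\theta=\|f\|$ and $K=\max_\sa\|(D_0f_\sa)^{-1}\|$, and choose $r$ as in
\eqref{eq:r}. The Schwarz lemma gives $|w_\sa(x)|\le|x|^r\|w\|$ for $w\in\cH_r$.
So $T_f$ has norm at most $K\theta^r\le\frac14$ on $\cH_r$, and $L_f$ is invertible
there. The proof of Lemma~\ref{lem:formal} applies with complex coefficients. As
in the proof of Proposition~\ref{prop:linear}, the bounded operator $L_f$ is
therefore invertible on $\cH_2$, and \eqref{eq:h} is the unique solution of
\eqref{eq:conj} in $\cH$.

For $0<\|g\|\le(1-\theta)/2$, Cauchy's estimates for
$t\mapsto u_{\sigma(\sa)}(f_\sa(x)+tg_\sa(x))$ on the disc
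$|t|<(1-\theta)/\|g\|$ give
\[
  \|(Du\circ f)g\|\le C\|u\|\|g\|\qand
  \|u\circ(f+g)-u\circ f-(Du\circ f)g\|\le C\|u\|\|g\|^2\; .
\]
So $f\mapsto L_f$ is holomorphic for the operator norm. Hence so is
$f\mapsto R_f$, and by \eqref{eq:h} so is $f\mapsto h$.

Finally, by Cauchy's estimates there is a ball around $0$ on which
$\|D_xh_\sa-\id\|\le\frac12$ for all $\sa$. By the Schwarz lemma, every $f^N_\sa$
takes its values in this ball for $N$ large. The last assertion then follows from
$h=T_f^Nh$ and \eqref{eq:iter}.
\end{proof}

\end{document}
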